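\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\half}{\lfloor n/2\rfloor}

\title{Optimal Distributed Multi-User Secret Sharing:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dealer delivers one secret to each of $m$ users through $n$ storage nodes,
and no user may learn anything about any single secret other than its own.
Soleymani and Mahdavifar proved that, for $m=\binom nk$ and suitable finite
fields, one protocol minimizes both the storage and the total download. We give
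a short, self-contained proof of this theorem. Each user reads one symbol from
each of its nodes, scales one of them, and adds. Choosing the scale factors one
at a time makes the decoding map invertible, which yields both secrecy and
optimal storage. The matching bound on the download follows from Jensen's
inequality. The proof works over every finite field with at least three
elements, and the binary field cannot be included in general. With Hall's
theorem, the result extends to every number of users that the nodes can serve.
\end{abstract}

\begin{IEEEkeywords}
Secret sharing, distributed storage, weak secrecy, Sperner families
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} the secret sharing schemes of Shamir \cite{shamir} and
Blakley \cite{blakley}, a dealer splits one secret and hands the shares to the
participants. Soleymani and Mahdavifar \cite{SM} introduced a variant suited to
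distributed storage. Every user has a secret of its own, and the dealer reaches
the users only by writing to storage nodes, each of which several users can
read. Sharing the secrets separately is secure but multiplies the storage. The
main theorem of \cite{SM} shows that, under weak secrecy, all of this redundancy
can be removed at no cost in communication. This paper gives a simpler proof of
that theorem. We first recall the model, and then describe the results and their
relation to earlier work.

\subsection{System Model}

Write $[n]=\{1,\dots,n\}$. There are $n$ storage nodes and $m$ users, whose
secrets $s_1,\dots,s_m$ are independent and uniform in $\Fq$. User $j$ can read
the nodes in a nonempty \emph{access set} $A_j\subseteq[n]$. The family
$A_1,\dots,A_m$ is the \emph{access structure}.

\begin{definition}[\cite{SM}]
A \emph{weakly secure distributed secret sharing protocol} (DSSP) consists of an
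access structure and a rule, possibly randomized, for filling the nodes with
symbols of $\Fq$, subject to two conditions.
\begin{enumerate}
\item[i)] \emph{Correctness:} each user $j$ can compute $s_j$ by downloading a
fixed selection of the symbols stored in $A_j$.
\item[ii)] \emph{Weak secrecy:} for $l\ne j$, the secret $s_j$ is independent of
the entire contents of the nodes in $A_l$.
\end{enumerate}
\end{definition}

The \emph{storage overhead} SO is the number of stored symbols divided by $m$.
These symbols determine all $m$ secrets, so $\mathrm{SO}\ge1$. The
\emph{communication complexity} $C$ is the number of downloaded symbols, summed
over the users. A protocol is \emph{communication-optimal} if no weakly secure
DSSP with the same $m$ and $n$, on any access structure, has smaller $C$. It is
\emph{tight} if each user $j$ downloads one symbol per node of $A_j$, in which
case $C=\sum_j|A_j|$. Finally, sets $B_1,\dots,B_m$ form a \emph{Sperner family}
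if $B_j\nsubseteq B_l$ whenever $j\ne l$.

\subsection{Main Results}

The main theorem of Soleymani and Mahdavifar \cite[Thm.~12]{SM} concerns the
access structure of all $k$-subsets of $[n]$, where $1\le k\le n/2$. It provides
a weakly secure DSSP that has $\mathrm{SO}=1$ and is communication-optimal. It
rests on a lower bound for $C$ \cite[Thm.~5, Cor.~6]{SM} and on a protocol with
$\mathrm{SO}=1$ \cite[Thm.~11]{SM}. That protocol applies to every Sperner
family containing, for some $1\le k<n$, the cyclic intervals
\begin{equation}\label{eq:cyclic}
A_j=\{j,j+1,\dots,j+k-1\}\pmod n,\qquad j\in[n].
\end{equation}
The field is required to satisfy
\begin{equation}\label{eq:field}
q>\max_j|A_j|,\qquad (q-1)\nmid dn\ \text{ for all } d\in[k].
\end{equation}

We prove the lower bound in Theorem~\ref{thm:lower}, the storage result in
Theorem~\ref{thm:storage}, and the main theorem in Theorem~\ref{thm:main}. Our
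only assumption on the field is $q\ge3$, which \eqref{eq:field} implies. No
result from the cited literature is used without proof in these three theorems.

The rest of the paper is not needed for the main theorem.
Theorem~\ref{thm:all} removes the restriction $m=\binom nk$. Our protocol
differs from that of \cite{SM}, so Appendix~A shows that the argument covers
their protocol as well. Appendix~B shows that the main theorem can fail for
$q=2$.

\subsection{Related Works}

In \cite{SM}, each secret is the constant term of a polynomial, and different
polynomials are forced to share evaluations. The resulting $kn\times kn$ system
is analyzed through Vandermonde kernels and circulant matrices, and is then
combined with an auxiliary randomized protocol. The lower bound is obtained by
relaxing an integer program, solving its Karush--Kuhn--Tucker conditions, and
rounding. Our proof needs none of these steps.

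Khalesi, Mirmohseni, and Maddah-Ali \cite{KMM} found the capacity region for
arbitrary access structures with nodes of equal size. They keep the polynomials
and insert nonzero multipliers to make the interpolation system solvable.
Chigullapally \emph{et al.} \cite{CAKL} use that solvability result to obtain
$\mathrm{SO}=1$. De~Prisco, De~Santis, and Palmieri give simplified
storage-optimal protocols for two particular classes, threshold access
structures \cite{DDP1} and graphs \cite{DDP2}. (Our account of these two papers
relies on their abstracts.)

The closest work in method is that of Wu, Liu, and Kang \cite{WLK}, who study
perfect secrecy and also discuss weak secrecy. They discard Shamir's scheme,
specify a linear decoder on independent shares, and derive secrecy from the
shares that a user cannot see. We follow the same viewpoint. Their construction
has an indeterminate for every decoding coefficient and makes a product of
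determinants nonzero over a field with $q>m$. Here all coefficients but one per
user equal $1$, secrecy imposes no further algebraic condition, and the
remaining coefficients are chosen greedily.

Two further ingredients are classical. Making a matrix invertible by choosing
its diagonal is a folklore exercise, see, e.g., \cite{POW}. The bound on the
average set size behind Theorem~\ref{thm:lower} is, for $m=\binom nk$, the
theorem of Kleitman and Milner \cite{KM}. Deriving it from Lubell's inequality
\cite{lubell} by convexity is a known argument; see \cite{anderson} for
background.

\section{Lower Bound on Communication Complexity}

Given a weakly secure DSSP, let $B_j\subseteq A_j$ be the nonempty set of nodes
from which user $j$ downloads. If $B_j\subseteq B_l$ for some $l\ne j$, then
user $l$ can compute $s_j$. Hence, as observed in \cite{SM}, the sets $B_j$ form
a Sperner family, and
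\begin{equation}\label{eq:volume}
C\ge\sum_{j=1}^m|B_j|.
\end{equation}
Order $[n]$ uniformly at random. The events ``$B_j$ is an initial segment'' are
disjoint, which gives Lubell's inequality
\begin{equation}\label{eq:lym}
\sum_{j=1}^m f(|B_j|)\le1,\qquad f(t)=\binom nt^{-1}.
\end{equation}
In particular, $m\le\binom n{\half}$. Extend $f$ to $[0,n]$ linearly between
consecutive integers. It decreases strictly on $[0,\half]$, so this interval
contains a unique $\tau$ with $f(\tau)=1/m$.

\begin{theorem}\label{thm:lower}
Every weakly secure DSSP has $C\ge\lceil m\tau\rceil$. In particular, $C\ge km$
if $m=\binom nk$ with $k\le n/2$.
\end{theorem}

\begin{IEEEproof}
At integers, the ratio $f(t+1)/f(t)=(t+1)/(n-t)$ increases with $t$. Thus, for
integers $0<t<n$,
\[
f(t)\le\sqrt{f(t-1)f(t+1)}\le\frac{f(t-1)+f(t+1)}2,
\]
and $f$ is convex. Let $b$ be the average of the sizes $|B_j|$. Jensen's
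inequality and \eqref{eq:lym} give $f(b)\le1/m$. Since $f>1/m$ on $[0,\tau)$, we
get $b\ge\tau$. By \eqref{eq:volume}, the integer $C$ is at least $m\tau$.
\end{IEEEproof}

\begin{remark}
This is the bound of \cite{SM} for every $m$. There it is written as
$\lceil\psi^*\rceil$ with $\psi^*=i\alpha+(i+1)\beta$, where $\alpha,\beta\ge0$
satisfy $\alpha+\beta=m$ and $\alpha f(i)+\beta f(i+1)=1$, and
$\psi^*/m\le\half$. Linearity of $f$ on $[i,i+1]$ gives $f(\psi^*/m)=1/m$, so
$\psi^*=m\tau$.
\end{remark}

\section{DSSP with Optimal Storage Overhead}

Call an access structure \emph{anchored} if $m\ge n$ and the users can be
numbered so that $j\in A_j$ for all $j\in[n]$. Any family containing the
intervals \eqref{eq:cyclic} is anchored.

Fix an anchored Sperner family. Set $h(j)=j$ for $j\le n$, and pick any
$h(j)\in A_j$ for $j>n$. The dealer will store $m$ symbols $y_1,\dots,y_m$,
placing $y_j$ in node $h(j)$ only. In particular, node $i$ holds $y_i$. User $j$
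decodes by the rule
\begin{equation}\label{eq:decode}
s_j=a_jy_j+\sum_{i\in A_j\setminus\{h(j)\}}y_i,
\end{equation}
where $a_1,\dots,a_m$ are public constants. The right side contains exactly one
symbol from each node of $A_j$. Write these $m$ equations as $\bs=\bM\by$. The
diagonal of $\bM$ is $(a_1,\dots,a_m)$, and its other entries do not depend on
the $a_j$.

\begin{lemma}\label{lem:diag}
If $q\ge3$, then $\bM$ is invertible for some nonzero $a_1,\dots,a_m\in\Fq$.
\end{lemma}

\begin{IEEEproof}
Let $\Delta_j$ be the determinant of the upper left $j\times j$ block of $\bM$,
with $\Delta_0=1$. Suppose that $a_1,\dots,a_{j-1}$ have been chosen with
$\Delta_{j-1}\ne0$. Expanding along row $j$ gives
$\Delta_j=a_j\Delta_{j-1}+e_j$, where $e_j$ is already determined. Only one
value of $a_j$ makes this zero, and $\Fq$ has at least two nonzero elements.
Hence the choice can be continued until $\det\bM=\Delta_m\ne0$.
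\end{IEEEproof}

With these constants, the dealer encodes by $\by=\bM^{-1}\bs$.

\begin{theorem}\label{thm:storage}
For $q\ge3$ and any anchored Sperner family, this protocol is a tight, weakly
secure DSSP with $\mathrm{SO}=1$.
\end{theorem}

\begin{IEEEproof}
The protocol is correct and tight by \eqref{eq:decode}, and it stores $m$
symbols. Since $\bs$ is uniform and $\bM$ is invertible, $y_1,\dots,y_m$ are
independent and uniform.

Let $l\ne j$. Choose a node in $A_j\setminus A_l$, and let $y_r$ be the symbol
that user $j$ takes from it. Its coefficient in \eqref{eq:decode} is nonzero, so
$s_j$ is uniform conditionally on any values of the other $m-1$ symbols. These
include everything that user $l$ can read, which proves weak secrecy.
\end{IEEEproof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
Let $q\ge3$, $1\le k\le n/2$, and $m=\binom nk$. The access structure of all
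$k$-subsets of $[n]$ admits a weakly secure DSSP with $\mathrm{SO}=1$ and
$C=km$. Both values are the least possible among all weakly secure DSSPs with
$m$ users and $n$ nodes.
\end{theorem}

\begin{IEEEproof}
The $k$-subsets form a Sperner family containing the $n$ distinct intervals
\eqref{eq:cyclic}. Theorem~\ref{thm:storage} gives the protocol, and tightness
gives $C=km$. Optimality follows from $\mathrm{SO}\ge1$ and
Theorem~\ref{thm:lower}.
\end{IEEEproof}

\begin{example}\label{ex}
Take $n=4$, $k=2$, and $q=3$, a case that \eqref{eq:field} excludes. List the
access sets as
\[
\{1,2\},\ \{2,3\},\ \{3,4\},\ \{4,1\},\ \{1,3\},\ \{2,4\},
\]
and let $h(5)=1$, $h(6)=2$. With $a_1=a_2=a_3=1$ we have $\Delta_4=a_4-1$, so we
take $a_4=-1$, and then $a_5=a_6=1$. The decoding rules are
\begin{align*}
s_1&=y_1+y_2,& s_2&=y_2+y_3,& s_3&=y_3+y_4,\\
s_4&=y_1-y_4,& s_5&=y_5+y_3,& s_6&=y_6+y_4.
\end{align*}
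The dealer computes $y_1=-s_1+s_2-s_3-s_4$ and fills the nodes as in
Table~\ref{tab}.
\end{example}

\begin{table}[h]
\centering
\caption{Contents of the nodes in Example~\ref{ex}}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
Node 1 & Node 2 & Node 3 & Node 4\\ \hline
$y_1$ & $y_2=s_1-y_1$ & $y_3=s_2-y_2$ & $y_4=s_3-y_3$\\
$y_5=s_5-y_3$ & $y_6=s_6-y_4$ & & \\ \hline
\end{tabular}
\end{table}

\begin{remark}
For $j>n$, the symbol $y_j$ occurs only in equation $j$, so one may always take
$a_j=1$. The dealer finds $y_1,\dots,y_n$ using a precomputed $n\times n$ matrix
and the other symbols by subtraction. Encoding takes $O(n^2+\sum_j|A_j|)$ field
operations, as in \cite{SM}. Each user needs at most one multiplication to
decode.
\end{remark}

\section{Optimal DSSP for Any Number of Users}

When $m$ is not a binomial coefficient, both optima can still be attained
together. There is no need to identify the best access structure, because
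minimality forces it to be anchored on the nodes that it uses. We apply Hall's
theorem \cite{hall}: a finite bipartite graph has a matching covering one side
$U$ if every $T\subseteq U$ has at least $|T|$ neighbors.

\begin{theorem}\label{thm:all}
For $q\ge3$ and $1\le m\le\binom n{\half}$, there is a communication-optimal,
weakly secure DSSP with $\mathrm{SO}=1$.
\end{theorem}

\begin{IEEEproof}
Sperner families of $m$ nonempty subsets of $[n]$ exist, since we may take sets
of size $\lceil n/2\rceil$. Choose one, $A_1,\dots,A_m$, that minimizes
$W=\sum_j|A_j|$. By \eqref{eq:volume}, every weakly secure DSSP has $C\ge W$.

Let $U=\bigcup_jA_j$, and suppose that some $T\subseteq U$ meets fewer than
$|T|$ of the sets. The sets meeting $T$ cover it, so one of them has at least
two elements. Replace these sets by distinct singletons from $T$. The other sets
are nonempty and disjoint from $T$, so the result is a Sperner family of smaller
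total size, a contradiction.

Hall's theorem therefore assigns distinct users to the nodes of $U$, each user
to a node in its access set. That is, the family is anchored on the node set
$U$. Apply Theorem~\ref{thm:storage} on $U$ and leave the other nodes empty.
This gives $\mathrm{SO}=1$ and $C=W$.
\end{IEEEproof}

\section{Conclusion and Future Work}

The theorem of Soleymani and Mahdavifar follows from the decoding rule
\eqref{eq:decode}, a greedy choice of its coefficients, and one application of
convexity. Over every finite field other than $\mathbb{F}_2$, the same protocol
attains both optima for every feasible number of users. Over $\mathbb{F}_2$
there is a parity obstruction, shown in Appendix~B. We have not determined all
pairs $(m,n)$ for which a binary protocol attains both optima.

\section*{Appendix A\\ The Original Protocol}

The proof of Theorem~\ref{thm:storage} uses only the invertibility of $\bM$ and
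the positions of its nonzero entries. We check that it also applies to the
protocol of \cite{SM}, under \eqref{eq:cyclic} and \eqref{eq:field}.

That protocol requires $s_j=P_j(0)$, where $P_j$ has degree less than $|A_j|$
and its values at prescribed distinct nonzero points are the symbols occurring
in \eqref{eq:decode}. By Lagrange's formula, $P_j(0)$ is a linear combination of
these values with all coefficients nonzero. The requirements are thus equivalent
to $\bs=\bM'\by$, where $\bM'$ has the same nonzero positions as $\bM$. For
$j>n$, column $j$ of $\bM'$ is nonzero exactly on the diagonal. It remains to
show that the upper left $n\times n$ block is invertible.

The first $n$ users have $P_j(\gamma^r)=y_{j+r-1}$ for $r\in[k]$, with $\gamma$
primitive and indices modulo $n$. Let $P(0)=\sum_{r}v_rP(\gamma^r)$ be
Lagrange's formula, and put $V(x)=\sum_rv_rx^{r-1}$. The block is $V(\bS)$,
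where $\bS$ is the cyclic shift. Taking $P=x^d$ gives $V(\gamma^d)=0$ for
$1\le d<k$; these are the roots found in \cite{SM}. Hence
\[
V(\bS)=v_k\prod_{d=1}^{k-1}(\bS-\gamma^d\bI).
\]
Each factor is invertible, since $\bS^n=\bI$ whereas $\gamma^{dn}\ne1$ by
\eqref{eq:field}. The conclusions of Theorems~\ref{thm:storage}
and~\ref{thm:main} therefore hold for the original protocol too.

\section*{Appendix B\\ The Binary Field}

\begin{lemma}
Let $q=2$, let $k$ be even with $2\le k\le n/2$, and let $m=\binom nk$. No
weakly secure DSSP on the $k$-subsets of $[n]$ has both $\mathrm{SO}=1$ and
$C=km$.
\end{lemma}

\begin{IEEEproof}
Suppose that one does. The $m$ stored bits determine the $m$ secret bits, so
decoding is a bijection of $\mathbb{F}_2^m$ and the stored vector is uniform.
Any $k-1$ nodes of $A_j$ lie in another access set. Hence user $j$ must download
from all $k$ of its nodes, and $C=km$ forces exactly one bit from each.

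Any $k-1$ of these bits are visible to another user, so they are jointly
independent of $s_j$. Flipping any one of the $k$ bits must therefore flip
$s_j$. Since $k$ is even, flipping all stored bits changes no secret. This
contradicts bijectivity.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{shamir}
A.~Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, no.~11,
pp.~612--613, 1979.

\bibitem{blakley}
G.~R. Blakley, ``Safeguarding cryptographic keys,'' in \emph{Proc. National
Computer Conference}, vol.~48, 1979, pp.~313--317.

\bibitem{SM}
M.~Soleymani and H.~Mahdavifar, ``Distributed multi-user secret sharing,''
\emph{IEEE Trans. Inf. Theory}, vol.~67, no.~1, 2021. Statement numbers refer to
arXiv:1801.04384.

\bibitem{KMM}
A.~Khalesi, M.~Mirmohseni, and M.~A. Maddah-Ali, ``The capacity region of
distributed multi-user secret sharing,'' arXiv:2103.01568.

\bibitem{CAKL}
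R.~Chigullapally, H.~Athi, N.~Karamchandani, and V.~Lalitha, ``On distributed
multi-user secret sharing with multiple secrets per user,'' arXiv:2312.15763.

\bibitem{DDP1}
R.~De~Prisco, A.~De~Santis, and F.~Palmieri, ``Improved protocols for
distributed secret sharing,'' \emph{IEEE Trans. Dependable Secure Comput.},
published online 2022.

\bibitem{DDP2}
R.~De~Prisco, A.~De~Santis, and F.~Palmieri, ``Bounds and protocols for
graph-based distributed secret sharing,'' \emph{IEEE Trans. Dependable Secure
Comput.}, published online 2023.

\bibitem{WLK}
J.~Wu, N.~Liu, and W.~Kang, ``The capacity region of distributed multi-user
secret sharing under the perfect privacy condition,'' arXiv:2302.03920.

\bibitem{POW}
``Make a nonsingular matrix by perturbing the diagonal,'' KAIST Math Problem of
the Week, Problem 2010-12, 2010.

\bibitem{KM}
D.~J. Kleitman and E.~C. Milner, ``On the average size of the sets in a Sperner
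family,'' \emph{Discrete Math.}, vol.~6, pp.~141--147, 1973.

\bibitem{lubell}
D.~Lubell, ``A short proof of Sperner's lemma,'' \emph{J. Combin. Theory},
vol.~1, no.~2, p.~299, 1966.

\bibitem{anderson}
I.~Anderson, \emph{Combinatorics of Finite Sets}. Oxford University Press, 1987.

\bibitem{hall}
P.~Hall, ``On representatives of subsets,'' \emph{J. London Math. Soc.},
vol.~10, pp.~26--30, 1935.

\end{thebibliography}
\end{document}
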